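# Flexible C² subdivision surfaces: impossible for scalar linear schemes, possible for geometric ones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Can a stationary subdivision scheme produce C² surfaces with arbitrary curvature at extraordinary vertices? The known obstruction is a degree count, and it applies only to piecewise polynomial schemes. Under the standard hypothesis of a regular injective characteristic map, we prove that the answer is no for every scheme whose regular rule is linear and generated by one compactly supported refinable function. The mask, its size and the arity are arbitrary. We then show that the answer becomes yes when linearity is replaced by invariance under similarities. Both proofs use the method that Ewald, Reif and Sabin introduced for curves: normalize the data and linearize at a flat configuration.

## 1. Introduction

The classical subdivision schemes are only C¹ at extraordinary vertices. A scheme is *flexible C²* there if its surfaces are C² and their second-order terms can be arbitrary. Finding a good scheme of this kind is a long-standing problem, often called the holy grail of the subject [13, 14].

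### Previous results

*Obstructions.* Reif [3] proved that a scheme with Cᵏ patches of bidegree $d$ needs $d\ge 2k+2$ to be curvature continuous without flat points. Prautzsch and Reif [4] generalized this estimate, including to triangular patches. Takacs [18] derived related limits on approximation order for generic piecewise polynomial rings. These arguments count polynomial degrees. They do not apply to a general refinable function, in particular not to those of smooth interpolatory schemes.

*Linear constructions.* Prautzsch and Umlauf [6] obtain C² with curvature forced to zero. The flexible constructions use one of the following devices:

- splines with multiple knots, hence several generators per grid cell [7, 8];
- special treatment of an unboundedly growing number of vertices [9, 10, 11];
- a valence that doubles at each step [12].

*Nonlinear schemes.* There are C¹ theorems at extraordinary vertices [14, 16]. Good curvature behaviour has been observed experimentally [14, 15]. I know of no proof of flexible C² for a nonlinear scheme.

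### New results

1. **Rigidity (Theorem A).** If a regular map $\psi$ into $\mathbb C$ and its square both lie locally in the span of the shifts of one refinable function, then $\psi$ is a polynomial.
2. **Impossibility (Theorem B).** No scheme with a scalar linear regular rule and a regular injective characteristic map is flexible C² at an extraordinary vertex. The only exceptional valence is 3 in triangle meshes, and this exception is real. The special rules near the vertex may be nonlinear and level dependent. With the usual rotational symmetry, an extraordinary point of valence at least 5 can never be a C² saddle.
3. **Existence (Theorem C).** There is an explicit stationary, local, interpolatory scheme that commutes with similarities and is flexible $C^{2,\alpha}$ on nearly flat triangle meshes of bounded shape. It uses only vertex positions and has the same rule at all vertices. Its arity must be large in terms of $\alpha$ and the shape bound.

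### Method

Ewald, Reif and Sabin [1] analyse a nonlinear curve scheme by normalizing each short chain with a similarity and linearizing at the straight chain. The derivative splits into a tangential and a normal scheme. A scale-invariant *relative distortion* controls the remainder.

For Theorems A and B we apply this method to a constraint. Curvature continuity imposes a quadratic condition on the characteristic map, even when the scheme is linear. We normalize that map, linearize the condition at a linear map, and show that the linearized condition has only polynomial solutions. For Theorem C we use the tangential–normal splitting at irregular planar meshes.

## 2. Rigidity in refinable spaces

Fix an integer $M\ge2$. Let $\varphi:\mathbb R^2\to\mathbb R$ be continuous and compactly supported, with

$$\varphi(x)=\sum_{j\in\mathbb Z^2}a_j\varphi(Mx-j),\qquad \sum_{j\in\mathbb Z^2}\varphi(x-j)=1,$$

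where finitely many $a_j$ are nonzero. The basic limit function of every convergent scalar scheme with finite mask has these properties. We do not assume that its shifts are stable or linearly independent.

Let $V$ be the space of all sums $\sum_jc_j\varphi(\cdot-j)$ with $c_j\in\mathbb C$. It contains the constants, and its restriction to any bounded set is finite-dimensional. Refinability gives

$$f\in V\ \Longrightarrow\ f(h(\cdot+i))\in V\qquad(i\in\mathbb Z^2,\ h=M^{-\ell},\ \ell\ge0).\tag{1}$$

In this section polynomials have two real variables and complex coefficients.

**Theorem A.** *Let $\psi$ be a complex-valued function such that $\psi$ and $\psi^2$ both agree with elements of $V$ near $x_0$. Suppose that $\psi$ is differentiable at $x_0$ and that $D\psi(x_0):\mathbb R^2\to\mathbb C$ is bijective. Then $\psi$ is a polynomial near $x_0$.*

Fix a real-linear bijection $L:\mathbb R^2\to\mathbb C$. The linearization of $\psi\mapsto\psi^2$ at $L$ is $g\mapsto2Lg$, where $Lg$ is the pointwise product. To study it, define for $x,y\in\mathbb R^2$ the finitely supported sequence

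$$p_m=\sum_{j+k=m}\varphi(x-j)\varphi(y-k)\bigl(L(y-k)-L(x-j)\bigr),\qquad m\in\mathbb Z^2,$$

and put $p^{x,y}(\xi)=\sum_mp_me^{\xi\cdot m}$ for $\xi\in\mathbb C^2$.

**Lemma 1.** *For every $\xi\in\mathbb C^2\setminus\{0\}$ there are $x,y$ such that the entire function $t\mapsto p^{x,y}(t\xi)$ is not identically zero.*

*Proof.* Suppose the claim fails for $\xi$. If $m\mapsto\xi\cdot m$ is injective on $\mathbb Z^2$, linear independence of exponentials gives $p_m=0$ for all $m,x,y$. The claim then also fails for $(1,0)$. If the map is not injective, $\xi$ is a complex multiple of a nonzero integer vector. So we may assume $\xi\in\mathbb Z^2\setminus\{0\}$.

For a real-linear map $\Lambda:\mathbb R^2\to\mathbb C$ put

$$G(t,x)=\sum_j\varphi(x-j)e^{-t\xi\cdot(x-j)},\qquad G_\Lambda(t,x)=\sum_j\Lambda(x-j)\varphi(x-j)e^{-t\xi\cdot(x-j)}.$$

Multiplying $p^{x,y}(t\xi)=0$ by $e^{-t\xi\cdot(x+y)}$ gives

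$$G(t,x)G_\Lambda(t,y)-G_\Lambda(t,x)G(t,y)=0\tag{2}$$

for $\Lambda=L$. For real $t$ the function $G$ is real, so (2) holds for $\operatorname{Re}L$ and for $\operatorname{Im}L$. These span all real linear forms. Hence (2) holds for $\Lambda(x)=\xi\cdot x$, for which $G_\Lambda=-\partial_tG$.

Thus the Wronskian of $G(\cdot,x)$ and $G(\cdot,y)$ vanishes. Both functions are entire and equal $1$ at $t=0$. Therefore $G(t,x)=G(t,y)$ for all $t\in\mathbb C$ and all $x,y$. But $\xi$ is an integer vector, so $G(2\pi\mathrm i,x)=e^{-2\pi\mathrm i\,\xi\cdot x}$. This depends on $x$, a contradiction. ∎

**Lemma 2.** *Let $D$ be an open disc. Suppose $f,g\in V$ and $Lg=f+P$ on $D$, with $P$ a polynomial. Then $g$ is a polynomial on $D$.*

*Proof.* Fix $\xi\in\mathbb C^2\setminus\{0\}$ and take $x,y$ from Lemma 1. Consider the finite combination of point evaluations

$$\mu(F)=\sum_j\varphi(x-j)F(y+j)-\sum_k\varphi(y-k)F(x+k).$$

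This is a form of the classical commutator for shift-invariant spaces [19]. Write $\varphi_m=\varphi(\cdot-m)$. For $F=\varphi_m$, both sums equal $\sum_{j+k=m}\varphi(x-j)\varphi(y-k)$. So $\mu$ annihilates $V$. The same substitution, together with $L(y+j)-L(x+k)=L(y-k)-L(x-j)$, gives $\mu(L\varphi_m)=p_m$.

*Step 1: a difference equation at every small scale.* Let $h=M^{-\ell}$ and write $g(h\,\cdot)=\sum_mc_m\varphi_m$, using (1). Let $i\in\mathbb Z^2$ be such that $hi$ lies in a fixed compact subset of $D$. If $h$ is small, then at every point $z$ used by $\mu$,

$$L(z)\,g(h(z+i))=h^{-1}f(h(z+i))-L(i)\,g(h(z+i))+h^{-1}P(h(z+i)).$$

By (1), $\mu$ annihilates the first two terms on the right. Therefore

$$\sum_mp_mc_{m+i}=h^{-1}\mu\bigl(P(h(\cdot+i))\bigr).$$

Fix $N\ge0$ with $N\ge\deg P$. The right side is a polynomial in $i$ of degree at most $N$. Choose $s\in\{1,2\}$ with $\xi_s\ne0$, and define a finitely supported sequence $b$, independent of $h$, by

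$$\sum_mb_me^{\zeta\cdot m}=(e^{\zeta_s}-1)^{N+1}p^{x,y}(\zeta).$$

Taking $N+1$ differences in the $s$-th coordinate of $i$ gives $\sum_mb_mc_{m+i}=0$. Hence, for $w$ in any compact subset of $D$ and all sufficiently small $h=M^{-\ell}$,

$$\sum_mb_m\,g(w+hm)=\sum_i\Bigl(\sum_mb_mc_{m+i}\Bigr)\varphi(w/h-i)=0.\tag{3}$$

*Step 2: differential equations.* For $\chi\in C_c^\infty(D)$, the function

$$h\longmapsto\int g(w)\sum_mb_m\chi(w-hm)\,dw$$

is smooth in the real variable $h$. By (3) it vanishes on a sequence tending to $0$, so all its derivatives at $0$ vanish. In the sense of distributions on $D$, this means

$$B_r(\nabla)g=0\quad(r\ge0),\qquad\text{where } B_r(\zeta)=\sum_mb_m(m\cdot\zeta)^r.$$

The number $B_r(\xi)$ is the $r$-th derivative at $t=0$ of the nonzero entire function $(e^{t\xi_s}-1)^{N+1}p^{x,y}(t\xi)$. So $B_r(\xi)\ne0$ for some $r$.

Since $\xi$ was arbitrary, the ideal $\{B\in\mathbb C[\zeta_1,\zeta_2]:B(\nabla)g=0\text{ on }D\}$ has no common zero outside the origin. By the Nullstellensatz it contains a power of $\zeta_1$ and a power of $\zeta_2$. Hence all sufficiently high derivatives of $g$ vanish on $D$. ∎

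*Proof of Theorem A.* Let $L=D\psi(x_0)$. Let $D$ be the disc of radius 2 about $0$, and use the supremum norm on $D$.

Write the finite-dimensional space $E=V|_D$ as $E_0\oplus E_1$, where $E_0$ consists of all polynomials in $E$. Let $N$ bound their degrees. Let $W$ be the sum of $E$ and the polynomials of degree at most $2N$. By Lemma 2, $Lg\notin W$ for $0\ne g\in E_1$. By finite dimensionality there is $c>0$ with

$$\operatorname{dist}(Lg,W)\ge c\|g\|\qquad(g\in E_1).\tag{4}$$

For $h=M^{-\ell}$ choose $i_h\in\mathbb Z^2$ with $|i_h-x_0/h|<1$, and normalize:

$$\psi_h(x)=\frac{\psi(h(x+i_h))-\psi(hi_h)}{h}.$$

For small $h$, both $\psi_h$ and $\psi_h^2$ belong to $E$, by (1) and $1\in V$. Also $\psi_h\to L$ uniformly on $D$, so $L\in E_0$.

Write $\psi_h=P_h+g_h$ with $P_h\in E_0$ and $g_h\in E_1$. Then $P_h\to L$ and $g_h\to0$. Moreover

$$(P_h+\tfrac12g_h)g_h=\tfrac12(\psi_h^2-P_h^2)\in W.$$

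Now (4) gives

$$c\|g_h\|\le\|L-P_h-\tfrac12g_h\|\,\|g_h\|=o(1)\|g_h\|.$$

So $g_h=0$ for small $h$. Thus $\psi$ is a polynomial on $h(D+i_h)$, which is a neighbourhood of $x_0$. ∎

## 3. No scalar linear scheme is flexible C²

### Setting

We use the standard description of a subdivision surface near an extraordinary point [2, 5].

Let $q=4$ for quadrilateral meshes and $q=6$ for triangle meshes. After a linear change of variables, the regular lattice is $\mathbb Z+\mathbb Ze^{2\pi\mathrm i/q}$. The regular rule has no preferred grid direction, so $V$ is invariant under rotation by $2\pi/q$.

The parameter domain at a vertex of valence $n\ge3$ is the cone of $n$ sectors of angle $2\pi/q$. It has apex $o$ and polar coordinates $(r,\theta)$, with $\theta$ taken modulo $2\pi n/q$. The maps $(r,\theta)\mapsto re^{\mathrm i\theta}$ are local charts away from $o$. Local membership in $V$ does not depend on the choice of chart. Let $\rho$ denote rotation by one sector.

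Fix $R\ge2$. A continuous function $f$ near $o$ is a **subdivision function** if, for every unit disc $D$ centred in $\{r>R\}$,

$$f(M^{-k}\,\cdot)|_D\in V|_D\qquad\text{for all large }k.\tag{5}$$

For suitable $R$, every limit function of a scheme satisfies (5), provided that the scheme uses the regular rule outside a bounded number of mesh layers around the vertex. The rules inside those layers are unrestricted. Primal and dual schemes are covered. So are $\sqrt2$ and $\sqrt3$ schemes, by taking two steps at a time.

A *subdivision surface* is a map to $\mathbb R^3$ whose coordinates are subdivision functions. Write it in affine coordinates as $(u,z)\in\mathbb C\times\mathbb R$, with $o$ mapped to the origin and tangent plane $z=0$.

Fix an annulus $A=\{R<r<R'\}$. The surface has **characteristic map** $\psi:A\to\mathbb C$ if

$$s_\nu^{-1}u(M^{-k_\nu}\,\cdot)\longrightarrow\psi\quad\text{pointwise on }A\tag{6}$$

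for some $k_\nu\to\infty$ and $s_\nu>0$. We call $\psi$ *regular* if it is C¹ with nowhere vanishing Jacobian.

For a standard stationary scheme with double subdominant eigenvalue $\lambda$, almost every control net gives (6) with $s_\nu=\lambda^{k_\nu}$ and the same $\psi$. One takes the two subdominant eigencoefficients as the basis of the tangent plane. Regularity and injectivity of $\psi$ form Reif's standard criterion for C¹ surfaces [2].

The surface has **second-order term** $Q$, a real quadratic form on $\mathbb C$, if

$$z=Q(u)+o(|u|^2)\quad\text{at }o.\tag{7}$$

Every surface that is C² at this point has such a term. Flexibility requires that every $Q$ occur among the surfaces with characteristic map $\psi$.

**Theorem B.** *Suppose $n$ does not divide $q$. Let $\psi$ be regular and injective. Let $\mathcal Q$ be the span of the second-order terms of all subdivision surfaces with characteristic map $\psi$.*

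*(a) $\mathcal Q$ is a proper subspace of the quadratic forms. Hence no such scheme is flexible C².*

*(b) If $\psi\circ\rho=e^{2\pi\mathrm i/n}\psi$ and $n\ne4$, every $Q\in\mathcal Q$ is a multiple of $|u|^2$. Hence a C² extraordinary point is either flat or elliptic.*

The symmetry in (b) is that of the usual rotation-invariant schemes.

*Proof.* We may assume that there is at least one such surface. Let $\mathcal W$ be the complex vector space of functions on $A$ that locally belong to $V$. It is invariant under $\rho$.

Each space $V|_{D\cap A}$ is finite-dimensional, hence closed under pointwise limits. So (5) and (6) give $\psi\in\mathcal W$. By (6) and (7),

$$s_\nu^{-2}z(M^{-k_\nu}\,\cdot)\longrightarrow Q(\psi).$$

Therefore $Q(\psi)\in\mathcal W$ for every $Q\in\mathcal Q$.

We claim that

$$\psi^2\notin\mathcal W.\tag{8}$$

Otherwise Theorem A shows that $\psi$ is locally a polynomial in the charts. Lift $\psi$ to the connected strip $(R,R')\times\mathbb R$. Polynomials that agree on an open set are equal, so $\psi(r,\theta)=P(r\cos\theta,r\sin\theta)$ for a single polynomial $P$.

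Thus $\psi$ has period $2\pi$ in $\theta$, as well as period $2\pi n/q$. It therefore has period $2\pi\gcd(n,q)/q$. Injectivity on $A$ forces $\gcd(n,q)=n$, contrary to the hypothesis. This proves (8).

By (8), $\operatorname{Re}u^2$ and $\operatorname{Im}u^2$ cannot both lie in $\mathcal Q$. This proves (a).

For (b), write $Q(u)=a|u|^2+bu^2+\bar b\bar u^2$ and $\omega=e^{2\pi\mathrm i/n}$. Since $\omega^2\ne1$ and $\omega^4\ne1$,

$$b\psi^2=\frac1n\sum_{k=0}^{n-1}\omega^{-2k}\,Q(\psi)\circ\rho^k\in\mathcal W.$$

By (8), $b=0$. ∎

**The valence condition is sharp.** The only extraordinary valence $n\ge3$ that divides $q$ is $n=3$, $q=6$. In that case $\psi=r^2e^{2\mathrm i\theta}$ is regular and injective. If $V$ contains the quartic polynomials, then $(\psi,Q(\psi))$ is a subdivision surface for every $Q$.

**A consequence for approximation.** Suppose, in the setting of Theorem B, that $\psi$ is an eigenfunction, so that $\psi(\cdot/M)=\lambda\psi$. By (8), $\psi^2$ has positive distance $c$ from some $V|_{D\cap A}$. If $f$ is the limit function of any level-$k$ control net, then $f(M^{-k}\cdot)|_D\in V|_D$. Rescaling gives

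$$\sup_{M^{-k}A}|f-\psi^2|\ge c|\lambda|^{2k}.$$

So the second-order barrier in the maximum norm, shown in [18] for generic piecewise polynomial rings, holds for all these schemes.

## 4. A geometric scheme that is flexible C²

### The scheme

Consider a triangle mesh without boundary, with vertex positions $p_v\in\mathbb R^3$. Let $N(v)$ be the set of vertices at edge distance at most 2 from $v$. The *link* of $v$ consists of the edges opposite $v$ in its incident triangles. One step of the scheme $S_M$ is as follows.

1. Let $H_v$ be the plane through $p_v$ that minimizes the sum of squared distances to the points of $N(v)$. Fit their heights over $H_v$, by least squares, with a polynomial of degree at most 2 that vanishes at $p_v$. Let $\pi_v$ be the projection onto its graph along the normal of $H_v$.

2. For $X\in\mathbb R^3$ put
$$w_v(X)=\prod_{v'v''\in\operatorname{link}(v)}\left(\frac{|X-p_{v'}|+|X-p_{v''}|}{|p_{v'}-p_{v''}|}-1\right)^4.$$

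3. Split each triangle uniformly into $M^2$ triangles. Each resulting vertex $X$ lies in the relative interior of an old vertex, edge or triangle $\tau$. Move it to
$$\frac{\sum_{v\in\tau}w_v(X)\,\pi_v(X)}{\sum_{v\in\tau}w_v(X)}.$$

If an ingredient is undefined, leave $X$ in place; this will not occur below. The rule is stationary and local, and it commutes with similarities. It is interpolatory because $\pi_v(p_v)=p_v$.

Blending local quadratic fits is a classical idea [20], and projection onto local fits is used for subdivision in [15]. That only the normal scheme should govern smoothness was conjectured for curves in [1]. Ugail [17] confirmed this for a curve scheme.

Call a triangulation $T$ of $\mathbb R^2$ **$K$-regular** if it is the 1-to-4 midpoint split of another triangulation, its edges have length at most 1, and its triangles have area at least $1/K$. Any given valence occurs when $K$ is large enough.

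**Theorem C.** *Fix $K$ and $\alpha\in(0,1)$. For every sufficiently large $M$ there is $\delta>0$ with the following properties. Let $T$ be $K$-regular, let $h>0$, and let $g:\mathbb R^2\to\mathbb R$ have Lipschitz constant at most $\delta$. Apply $S_M$ repeatedly to the mesh with vertices $(v,g(v))$, $v\in hT$.*

*(a) The meshes converge uniformly to a bi-Lipschitz parametrization of the graph of a function $f\in C^{2,\alpha}_{\rm loc}(\mathbb R^2)$.*

*(b) If $g\in C^3$ has bounded second and third derivatives, then $\|D^k(f-g)\|_\infty=O(h^{3-k})$ for $k=0,1,2$.*

*(c) Suppose $0$ is a vertex of $T$, of any valence. For every symmetric matrix $H$ there are $g$ and $h$ such that $Df(0)=0$ and $D^2f(0)=H$.*

### Notation

By scaling, assume $h=1$ until the proof of (b). Constants $C$ depend only on $K$. Constants $C_M$, and the constants in $O_M(\cdot)$, may also depend on $M$ and $\alpha$.

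Put $h_j=M^{-j}$. Let $T_j$ be the $j$-th uniform refinement of $T$ in the parameter plane. The $j$-th mesh is a map $p_j=(y_j,z_j):\mathbb R^2\to\mathbb R^2\times\mathbb R$, piecewise linear on $T_j$. With $\iota(x)=(x,0)$, we will maintain

$$\operatorname{Lip}(p_j-\iota)\le\eta,\tag{9}$$

where $\eta=\eta(K)\le1/2$ is small. Then $y_j$ is a bi-Lipschitz homeomorphism of the plane.

Each $N(v)$ in $T_j$ contains the vertices and edge midpoints of a triangle of size comparable to $h_j$ and of bounded shape. These six points determine a quadratic stably. For small $\eta$, so do their images under $y_j$. Thus:

**(U)** A polynomial of degree at most 2 that is bounded by 1 on $y_j(N(v))$ has $k$-th derivatives bounded by $Ch_j^{-k}$ within distance $20h_j$ of $y_j(v)$.

Let $U_j(x)$ be the set of vertices of $T_j$ within distance $4h_j$ of $x$. Consider

$$\sup_x\ \min_{\deg P\le d}\ \max_{v\in U_j(x)}\frac{|z_j(v)-P(y_j(v))|}{h_j}.$$

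Call this number $\kappa_j$ for $d=1$ and $\varepsilon_j$ for $d=2$. The number $\kappa_j$ plays the role of the normal part of the relative distortion in [1]. Let $P_{j,x}$ be a minimizing polynomial for $d=2$.

### One step

**Lemma 3.** *Let $M\ge16$. Suppose that (9) holds and that $\kappa_j$ is sufficiently small in terms of $K$ and $M$. Then*

$$h_j^{-1}\|p_{j+1}-p_j\|_\infty+\operatorname{Lip}(p_{j+1}-p_j)\le C_M\kappa_j,\tag{10}$$

$$\kappa_{j+1}\le\frac CM\kappa_j+C_M\kappa_j^2,\qquad \varepsilon_{j+1}\le\frac C{M^2}\varepsilon_j+C_M\kappa_j^2,\tag{11}$$

$$|z_{j+1}(b)-P_{j,x}(y_{j+1}(b))|\le C_M(\varepsilon_j+\kappa_j^2)h_j\qquad(b\in U_{j+1}(x)).\tag{12}$$

*Proof.* Rescale so that $h_j=1$, and fix $x$. Choose an affine function $\ell$ such that the residuals $t_v=z_j(v)-\ell(y_j(v))$ satisfy $|t_v|\le\kappa_j$ on $U_j(x)$. By (9) and (U), $|\nabla\ell|\le C$. We linearize at the planar mesh $p^0=(y_j,\ell\circ y_j)$.

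*Step 1: the normal scheme.* Regard the weights $w_v$ of $p^0$ as functions of the horizontal coordinate $y$ on its plane. Extend each by zero outside the star of $v$.

These functions are C³, with bounds depending only on $K$. To see this, let $\sigma$ be one of the bracketed expressions in the definition of $w_v$. It vanishes exactly on the corresponding edge and is smooth except at the endpoints. At distance $r$ from an endpoint, $|D^k\sigma|\le Cr^{1-k}$. So $\sigma^4$ is C³, and its derivatives up to order 3 vanish on the edge. The link is the boundary of the star, so the extension by zero is C³.

Every point has a barycentric coordinate of at least $1/3$ for some vertex $v$. It is then at distance at least $1/C$ from the link of $v$. Hence $\sum_vw_v\ge1/C$. So the functions $\omega_v=w_v/\sum_{v'}w_{v'}$ form a partition of unity with C³ norms at most $C$.

For scalar vertex data $s$, let $Q_vs$ be the least squares quadratic on $y_j(N(v))$ that takes the value $s_v$ at $y_j(v)$. Put

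$$Fs=\sum_v\omega_v\,Q_vs.$$

The operator $F$ is linear and reproduces quadratics.

Let $B$ be the disc of radius $1/2$ about $y_j(x)$. By (9), a vertex whose weight is nonzero on $B$ lies within distance 2 of $x$. Its set $N(v)$ is therefore contained in $U_j(x)$. So (U) gives

$$\|Fs\|_{C^3(B)}\le C\max_{v\in U_j(x)}|s_v|.\tag{13}$$

The constant does not depend on $M$.

*Step 2: linearization.* Let $b\in U_{j+1}(x)$ and $\bar y=y_j(b)$. Write $\bar s$ for the piecewise linear interpolant of $s$ at $b$.

Near $p^0$, the displacement $d=p_{j+1}(b)-p_j(b)$ is a smooth function of the stencil points. Indeed, the moment matrix that defines $H_v$ has a simple smallest eigenvalue, the fits are nondegenerate by (U), and $b$ lies off the link of each contributing vertex. Up to translation, the possible planar stencils lie in finitely many compact families of such configurations. So $d$ has first and second derivatives bounded by $C_M$ on a neighbourhood of uniform size.

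A perturbation within the plane of $p^0$ leaves $d=0$. So the tangential derivative of $d$ vanishes.

Now perturb the points by $s_v\mathbf n$, where $\mathbf n$ is the upward unit normal of the plane. Then $H_v$ is the graph, over that plane, of an affine function $a_v$ of size $O_M(|s|)$ with value $s_v$ at $v$. Passing to coordinates adapted to $H_v$ subtracts $a_v$ from the heights and leaves the base points unchanged, both up to $O_M(|s|^2)$.

Polynomial fitting reproduces $a_v$ and is invariant under affine changes of the base coordinates. Hence, for the perturbed position $X$ of $b$ before it is moved,

$$\pi_v(X)-X=\bigl(Q_vs(\bar y)-\bar s\bigr)\mathbf n+O_M(|s|^2).$$

The normalized weights change by $O_M(|s|)$. So the normal derivative of $d$ is $s\mapsto(Fs(\bar y)-\bar s)\mathbf n$.

The actual perturbation is $t_ve_3$. Its normal component is $ct_v\mathbf n$, where $c=\mathbf n\cdot e_3$. Therefore

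$$d=c\bigl(Ft(\bar y)-\bar t\,\bigr)\mathbf n+O_M(\kappa_j^2).\tag{14}$$

In particular $|d|\le C_M\kappa_j$. Since $p_{j+1}-p_j$ is piecewise linear on $T_{j+1}$ and $x$ is arbitrary, (10) follows.

*Step 3: the new points lie near one smooth graph.* The affine function $(y,z)\mapsto z-\ell(y)$ has gradient $\mathbf n/c$ and has value $\bar t$ at $p_j(b)$. By (14), its value at $p_{j+1}(b)$ is $Ft(\bar y)+O_M(\kappa_j^2)$.

We have $|\bar y-y_j(x)|\le6/M$ and $|y_{j+1}(b)-\bar y|\le C_M\kappa_j$. For small $\kappa_j$, both $\bar y$ and $y_{j+1}(b)$ lie within $7/M$ of $y_j(x)$, hence in $B$. On $B$ we have $|\nabla Ft|\le C\kappa_j$ and $\ell+Ft=Fz_j$. Thus

$$z_{j+1}(b)=(Fz_j)(y_{j+1}(b))+O_M(\kappa_j^2).\tag{15}$$

By (13) and reproduction of quadratics,

$$\|Fz_j-\ell\|_{C^3(B)}\le C\kappa_j,\qquad\|Fz_j-P_{j,x}\|_{C^3(B)}\le C\varepsilon_j.$$

The second bound and (15) give (12).

On the disc of radius $7/M$ about $y_j(x)$, the Taylor polynomials of $Fz_j$ of degrees 1 and 2 have errors at most $C\kappa_jM^{-2}$ and $C\varepsilon_jM^{-3}$. Insert them in (15) and divide by $h_{j+1}=1/M$. This gives (11). ∎

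### Proof of Theorem C

*Decay.* Put $\beta=(1+\alpha)/2<1$. Take $M\ge16$ so large that the constant $C$ in (11) satisfies

$$C/M\le\tfrac12M^{-\beta},\qquad C/M^2\le\tfrac12M^{-2\beta}.$$

Initially $\kappa_0\le4\delta$ and $\operatorname{Lip}(p_0-\iota)\le C\delta$. For small $\delta$, induction with (10) and (11) gives

$$\kappa_j\le\kappa_0h_j^\beta,\qquad\operatorname{Lip}(p_j-\iota)\le C\delta+C_M\kappa_0\sum_{i<j}h_i^\beta\le\eta.$$

So Lemma 3 applies at every level.

By (11), the numbers $e_j=\varepsilon_jh_j^{-2\beta}$ satisfy $e_{j+1}\le e_j/2+C_M\kappa_0^2$. With $\gamma=\varepsilon_0+\kappa_0^2$, we obtain

$$\varepsilon_j+\kappa_j^2\le C_M\gamma\,h_j^{1+\alpha}.\tag{16}$$

*The limit.* By (10), $p_j$ converges uniformly to a map $p=(y,z)$ with $\operatorname{Lip}(p-\iota)\le\eta$. So $y$ is a bi-Lipschitz homeomorphism, and $p$ parametrizes the graph of $f=z\circ y^{-1}$. Since the scheme is interpolatory, $p=p_j$ at the vertices of $T_j$.

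*Proof of (a).* We use a Campanato-type argument. By (12), (16) and (U) at level $j+1$,

$$|D^k(P_{j+1,x}-P_{j,x})(y(x))|\le C_M\gamma\,h_j^{2+\alpha-k}\qquad(k=0,1,2).$$

Hence $P_{j,x}$ converges to a quadratic $P_x$, and

$$|D^k(P_x-P_{j,x})(y(x))|\le C_M\gamma\,h_j^{2+\alpha-k}.\tag{17}$$

The polynomials $P_{j,x}$ match $f$, with error tending to zero, at points tending to $y(x)$. So $P_x(y(x))=f(y(x))$.

Suppose $h_{j+1}<|x-x'|\le h_j$, and let $v$ be a vertex of $T_j$ within $h_j$ of $x$. Then $N(v)\subset U_j(x)\cap U_j(x')$. So $P_{j,x}$ and $P_{j,x'}$ differ by at most $2\varepsilon_jh_j$ on $y(N(v))$. Combine (U), (16), and (17) at both $x$ and $x'$, using $|y(x)-y(x')|\le2h_j$. This gives

$$|D^k(P_x-P_{x'})(y(x))|\le C_M\gamma\,|y(x)-y(x')|^{2+\alpha-k}.$$

The case $k=0$ shows that $f$ is differentiable, with $Df(y(x'))=DP_{x'}(y(x'))$. The case $k=1$ then shows that $Df$ is differentiable, with $D^2f(y(x'))=D^2P_{x'}$. The case $k=2$ is the Hölder estimate for $D^2f$.

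*Proof of (b).* Apply the above on $T$ to $g_h=g(h\,\cdot)/h$. By similarity invariance, the limit function is $f_h=f(h\,\cdot)/h$. Taylor's theorem gives $\kappa_0=O(h)$ and $\varepsilon_0=O(h^2)$, so $\gamma=O(h^2)$.

The map $y$ fixes the vertices of $T$, so $|y(x)-x|\le1$. By (U), the 2-jets of $P_{0,x}$ and $g_h$ at $y(x)$ differ by $O(h^2)$. By (17), so do the 2-jets of $P_{0,x}$ and $f_h$. Scaling back gives (b). The constants depend on $g$ only through the bounds on its second and third derivatives.

*Proof of (c).* Let $J$ range over a small closed ball about $J_0=(0,H)$ in the space of pairs (gradient, Hessian). Let $g_J$ be the quadratic with value $0$ and derivatives $J$ at the origin, multiplied by a fixed smooth cutoff equal to 1 near the origin. If the ball and the support of the cutoff are small enough, then $\operatorname{Lip}g_J\le\delta$ for all $J$.

Let $\Phi(J)=(Df(0),D^2f(0))$ for the resulting limit function. Each mesh $p_j$ depends continuously on $J$, and the convergence is uniform in $J$. The uniform local $C^{2,\alpha}$ bounds and the Arzelà–Ascoli theorem then show that $\Phi$ is continuous.

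By (b), $\Phi(J)=J+O(h)$ uniformly in $J$. For small $h$, the map $J\mapsto J_0+J-\Phi(J)$ therefore sends the ball into itself. Brouwer's theorem gives a fixed point, and there $\Phi(J)=J_0$. ∎

## 5. What is not proved

Theorem B rules out flexibility and, in the symmetric case (b), all saddles. It does not exclude a scheme whose second-order terms are the multiples of one fixed definite form. It also does not cover schemes that lack a regular injective characteristic map in the sense of (6).

Theorem C is an existence theorem for nearly flat meshes. Its arity is not optimized, and it makes no claim about shape quality on coarse meshes.

## References

1. T. Ewald, U. Reif, M. Sabin, Hölder regularity of geometric subdivision schemes, *Constr. Approx.* 42 (2015); arXiv:1401.6341.
2. U. Reif, A unified approach to subdivision algorithms near extraordinary vertices, *Comput. Aided Geom. Design* 12 (1995).
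3. U. Reif, A degree estimate for subdivision surfaces of higher regularity, *Proc. Amer. Math. Soc.* 124 (1996).
4. H. Prautzsch, U. Reif, Degree estimates for Cᵏ-piecewise polynomial subdivision surfaces, *Adv. Comput. Math.* 10 (1999).
5. J. Peters, U. Reif, *Subdivision Surfaces*, Springer, 2008.
6. H. Prautzsch, G. Umlauf, A G²-subdivision algorithm, *Computing Suppl.* 13 (1998).
7. H. Prautzsch, Freeform splines, *Comput. Aided Geom. Design* 14 (1997).
8. U. Reif, TURBS: topologically unrestricted rational B-splines, *Constr. Approx.* 14 (1998).
9. A. Levin, Modified subdivision surfaces with continuous curvature, *ACM Trans. Graph.* 25 (2006).
10. D. Zorin, Constructing curvature-continuous surfaces by blending, *Symposium on Geometry Processing*, 2006.
11. A. Zulti, A. Levin, D. Levin, M. Teicher, C² subdivision over triangulations with one extraordinary point, *Comput. Aided Geom. Design* 23 (2006).
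12. A. Myles, J. Peters, Bi-3 C² polar subdivision, *ACM Trans. Graph.* 28 (2009).
13. U. Reif, M. Sabin, Old problems and new challenges in subdivision, *J. Comput. Appl. Math.* 349 (2019).
14. X. Yang, Point-normal subdivision curves and surfaces, arXiv:2210.07974.
15. S. Boyé, G. Guennebaud, C. Schlick, Least squares subdivision surfaces, *Comput. Graph. Forum* 29 (2010).
16. A. Weinmann, Nonlinear subdivision schemes on irregular meshes, *Constr. Approx.* 31 (2010).
17. H. Ugail, Smooth curves from curvature-driven subdivision, arXiv:2610.00020.
18. T. Takacs, Approximation properties over self-similar meshes of curved finite elements and applications to subdivision based isogeometric analysis, arXiv:2307.10403.
19. C. de Boor, The polynomials in the linear span of integer translates of a compactly supported function, *Constr. Approx.* 3 (1987).
20. R. Franke, G. Nielson, Smooth interpolation of large sets of scattered data, *Internat. J. Numer. Methods Engrg.* 15 (1980).
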